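\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Supercritical diffusion and the flow of the drift]{On the supercritical fractional diffusion equation: a necessary and sufficient condition for two-sided heat kernel bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Non-local operators, heat kernel estimates, supercritical drift, doubling measures}

\begin{abstract}
We characterize the drifts for which the heat kernel of $(-\Delta)^{\frac{\alpha}{2}}-b\cdot\nabla$, $0<\alpha<1$, is comparable to a weight times the stable kernel transported by the flow of $b$. This happens if and only if the flow, run for time $\pm t$, maps balls of radius $t^{1/\alpha}$ into balls of comparable radius. No regularity norm of $b$ is involved. The condition holds for every drift in the critical H\"{o}lder class, whatever its size and divergence. For that class, including $\alpha=1$, we also find all weights that can occur: they are the doubling measures whose order of growth is less than $d+\alpha$.
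\end{abstract}

\maketitle

\section{Introduction and main results}

\textbf{1.~}We study the heat kernel of the equation
\begin{equation}
\label{eq}
\partial_t u+(-\Delta)^{\frac{\alpha}{2}}u-b\cdot\nabla u=0\quad\text{in }\R^d,\qquad d\geq1,\quad 0<\alpha\leq1.
\end{equation}
For $\alpha<1$ transport is of higher order than diffusion, so the kernel travels along the flow of $b$. The question is what else the drift can do to it.

The known answers depend on the H\"{o}lder exponent $\gamma$ of $b$. If $\gamma>1-\alpha$, the kernel is comparable to the stable kernel centred at the flow; see Knopova-Kulik \cite{KK}, Kulik \cite{K} and Menozzi-Zhang \cite{MZ}. If $\gamma<1-\alpha$, the associated SDE can have several weak solutions \cite{TTW}, and solutions of \eqref{eq} can lose continuity even when ${\rm div\,}b=0$ \cite{SVZ}. At $\gamma=1-\alpha$ one has H\"{o}lder continuity (Constantin-Wu \cite{CW}, Silvestre \cite{S}; see also Caffarelli-Vasseur \cite{CV}), an upper heat kernel bound for divergence-free drifts (Maekawa-Miura \cite{MM}), and weak uniqueness for small drifts (Zhao \cite{Z}).

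Our starting point is the paper of Kinzebulatov-Madou-Sem\"{e}nov \cite{KMS}. For a drift equal to $\kappa|x|^{-\alpha}x$, $\kappa>0$, near the origin, they bound the heat kernel from above by
\begin{equation}
\label{kms}
Ct^{-\frac d\alpha}\bigl[1\wedge t^{-\frac1\alpha}|y|\bigr]^\beta,\qquad 0<\beta<\alpha.
\end{equation}
Hence at the critical exponent a two-sided bound must carry a weight. They left such a bound open for their drift. Here we determine, for $\alpha<1$, all drifts that admit a weighted two-sided bound along their flow, and then all weights produced by the critical H\"{o}lder class.

The first result is an a priori one. Call a Borel vector field $b:\R\times\R^d\to\R^d$ \textit{regular} if $|b(t,0)|\leq\ell$ and $|b(t,x)-b(t,y)|\leq\ell|x-y|$ for some $\ell<\infty$. None of our bounds will depend on $\ell$. Let $\Phi_{s,t}$, $s,t\in\R$, be the flow of $b$ from time $s$ to time $t$. Let $Z$ be the isotropic $\alpha$-stable process, and let $P_{s,t}(x,dy)$, $s<t$, be the law of $X_t$, where
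\begin{equation}
\label{sde}
X_t=x+\int_s^tb(\tau,X_\tau)d\tau+Z_t-Z_s.
\end{equation}
The function $P_{s,t}f(x)$ solves \eqref{eq} with time reversed. If $b=b(x)$, then $P_{0,t}$ is the heat kernel of $(-\Delta)^{\frac\alpha2}-b\cdot\nabla$. Set
$$
q_t(x):=\frac{t}{(t^{1/\alpha}+|x|)^{d+\alpha}},\qquad W_{s,t}(dy):=\int_{\R^d}P_{s,t}(x,dy)\,dx.
$$

\begin{theorem}
\label{thm1}
Let $0<\alpha<1$ and let $b$ be regular. The following are equivalent.

{\rm(i)} There is $K\geq1$ such that for all $s,t\in\R$, in either order, and all $x,y\in\R^d$,
\begin{equation}
\label{F}
|\Phi_{s,t}x-\Phi_{s,t}y|\leq K\bigl(|x-y|+|t-s|^{\frac1\alpha}\bigr).\tag{F}
\end{equation}

{\rm(ii)} There are Borel measures $V_{s,t}$ and $H\geq1$ such that for all $s<t$, $x\in\R^d$,
\begin{equation}
\label{HK}
H^{-1}q_{t-s}(\Phi_{s,t}x-y)V_{s,t}(dy)\leq P_{s,t}(x,dy)\leq Hq_{t-s}(\Phi_{s,t}x-y)V_{s,t}(dy).\tag{HK}
\end{equation}

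{\rm(iii)} The bound \eqref{HK} holds with $V_{s,t}=W_{s,t}$.

Each of the constants $K$, $H$ can be bounded in terms of the other one, $d$ and $\alpha$. If $\alpha=1$ and $|b|\leq K/2$, then {\rm(iii)} holds as well, with $H=H(d,K)$.
\end{theorem}

Thus a property of the ODE $\dot x=b(t,x)$ decides whether the SDE has two-sided bounds. If ${\rm div\,}b=0$, then $W_{s,t}$ is Lebesgue measure, and \eqref{F} is necessary and sufficient for the unweighted bound of \cite{MZ}. To work on a finite time interval, extend $b$ by zero. The following examples show the scope of \eqref{F}.

(a) Two trajectories at distance $D$ satisfy $|\frac{d}{dt}D^{1-\gamma}|\leq[b(t,\cdot)]_\gamma$. So \eqref{F} holds, with $K=K(\alpha,\gamma,A)$, if
$$
\int_s^t[b(\tau,\cdot)]_\gamma\,d\tau\leq A(t-s)^{\frac{1-\gamma}{\alpha}}\quad\text{for all }s<t.
$$
This covers $L^\infty_tC^{0,1-\alpha}_x$ and the scaling-critical spaces $L^m_tC^{0,\gamma}_x$, $\gamma=1-\alpha+\frac\alpha m$, $m>1$, without smallness.

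(b) No modulus of continuity is needed. If $b(x)=e_1+g(x_1)$ with $g\perp e_1$, $|g|\leq A$, then \eqref{F} holds with $K=1+2A$. If $d=1$, $b=b(x)$ and $A^{-1}\leq b\leq A$, it holds with $K=A^2$.

(c) For a shear $b(x)=g(x_2)e_1$, condition \eqref{F} implies $[g]_{1-\alpha}\leq2K$. So no modulus of continuity weaker than the critical one can guarantee \eqref{HK}, whatever the weight.

(d) The criterion is false for $\alpha>1$. The flow of $b(x)=(1+\sin x_1)e_1$ moves points by at most $2|t|\wedge2\pi$, so \eqref{F} holds. The function $x\mapsto\E_x\int_0^1|b(X_\tau)|d\tau$ is continuous, periodic and positive. By the Markov property, $t^{-1}\E_x\int_0^t|b(X_\tau)|d\tau$ stays bounded below. But \eqref{HK} would force $X_t/t\to0$ in probability (see \eqref{tail}), and hence force this average to tend to $0$.

We say that $b$ satisfies (H) if it is regular and either $\alpha<1$ and \eqref{F} holds, or $\alpha=1$ and $|b|\leq K/2$ with $K\geq1$. In the second case \eqref{F} holds too. Theorem \ref{thm1} yields the H\"{o}lder estimate of \cite{CW,S} for solutions of the Cauchy problem under (H), and a Harnack inequality without waiting time.

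\begin{corollary}
\label{cor}
Assume {\rm(H)}. Let $f$ be bounded and Borel, $u(s,x):=P_{s,t}f(x)$, $r:=(t-s)^{1/\alpha}$. There are $C,\theta>0$, depending only on $d,\alpha,K$, such that
\begin{equation}
\label{holder}
|u(s,x)-u(s,x')|\leq C\bigl(|x-x'|/r\bigr)^\theta\|f\|_\infty.
\end{equation}
If $f\geq0$, $\frac12\leq\frac{t-s'}{t-s}\leq2$ and $|\Phi_{s,s'}x-x'|\leq r$, then $u(s,x)\leq Cu(s',x')$.
\end{corollary}

\medskip

\textbf{2.~}For irregular drifts we define the heat kernel by approximation, as is done in \cite{KMS}.

\begin{proposition}
\label{prop}
Let $b_n$ satisfy {\rm(H)} with the same $K$, and let $|b_n(t,x)|/(1+|x|)$ be bounded uniformly in $n,t,x$. Along a subsequence, $P^n_{s,t}f\to P_{s,t}f$ locally uniformly on $\R^d$ for all $s<t$ and $f\in C_b$. Every such limit is a family of Markov kernels that satisfies the Chapman-Kolmogorov equation, \eqref{holder}, and \eqref{HK} with $V_{s,t}=W_{s,t}$. Here $\Phi_{s,t}x$ is any limit point of $\Phi^n_{s,t}x$.
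\end{proposition}

In particular, example (b) extends to measurable drifts. Call a Borel drift $b$ \textit{critical}, with constant $A$, if
$$
\sup_t\,[b(t,\cdot)]_{1-\alpha}\leq A,\quad\sup_t|b(t,0)|<\infty\quad(\alpha<1),\qquad\text{or}\qquad|b|\leq A\quad(\alpha=1).
$$
By (a), Proposition \ref{prop} applies to the mollifications of $b$ in $x$. We call any of the resulting limits a \textit{heat kernel of $b$}; we do not assert that there is only one. For $\alpha<1$, let $\Phi_{s,t}x$ be the position at time $t$ of any integral curve of $b$ through $(s,x)$. For $\alpha=1$, let $\Phi_{s,t}x:=x$.

\begin{theorem}
\label{thm2}
Let $0<\alpha\leq1$. Every heat kernel of a critical drift satisfies \eqref{HK} with $V_{s,t}=W_{s,t}$ and $H=H(d,\alpha,A)$. If $b=b(x)$, then the semigroup $P_t:=P_{0,t}$ has a non-zero invariant Radon measure $\mu$, unique up to a factor, and for all $t>0$, $x\in\R^d$,
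\begin{equation}
\label{inv}
P_t(x,dy)\approx q_t(\Phi_{0,t}x-y)\,\frac{t^{d/\alpha}}{\mu\bigl(B(y,t^{1/\alpha})\bigr)}\,\mu(dy),
\end{equation}
with constants depending only on $d,\alpha,A$.
\end{theorem}

The exponent $\beta$ in \eqref{kms} is fixed by the condition that $|y|^\beta dy$ is formally invariant for the drift $\kappa|x|^{-\alpha}x$. For this measure the weight in \eqref{inv} is comparable to $[1\wedge t^{-1/\alpha}|y|]^\beta dy$. So Theorem \ref{thm2} provides a desingularizing weight for every critical drift. The last theorem says exactly which weights appear, when time-dependent drifts are allowed.

\begin{theorem}
\label{thm3}
Let $0<\alpha\leq1$. For a Borel measure $\mu$ on $\R^d$ the following are equivalent.

{\rm(i)} Some heat kernel of some critical drift satisfies
$$
P_{0,1}(0,dy)\approx(1+|y|)^{-d-\alpha}\mu(dy).
$$

{\rm(ii)} $\mu(B(y,1))\approx1$ uniformly in $y$, and there are $\beta<\alpha$ and $C$ such that
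\begin{equation}
\label{G}
\mu(B(y,R))\leq C(R/\rho)^{d+\beta}\mu(B(y,\rho)),\qquad y\in\R^d,\quad0<\rho\leq R\leq1.
\end{equation}

If {\rm(ii)} holds, one can take a bounded gradient drift for which \eqref{sde} has a pathwise unique solution, and then $P_{0,1}(x,dy)\approx(1+|x-y|)^{-d-\alpha}\mu(dy)$ for all $x$.
\end{theorem}

For instance, $(1\wedge|y|)^\beta dy$ occurs if and only if $-d<\beta<\alpha$. Singular doubling measures occur too, which is why the bounds are written for measures.

Theorem \ref{thm1} rests on the deterministic Lemma \ref{lem1}, which shows that small jumps cannot move a trajectory far from a flow satisfying \eqref{F}. This is where $\alpha<1$ is used. Its proof adapts the sewing argument from the theory of Young and rough differential equations \cite{D,BL}. Bounding a fundamental solution by a model kernel times a solution of the adjoint equation is Escauriaza's idea \cite{E}, from second-order equations in non-divergence form. The use of a single jump to compare values of a solution goes back to Bass-Levin \cite{BaL}. Harnack inequalities without waiting time were proved for symmetric non-local operators by Liao-Weidner \cite{LW}. Theorem \ref{thm3} is analogous to the realization of doubling measures as elliptic measures by Caffarelli-Fabes-Kenig \cite{CFK}.

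\subsection*{Notations}
We write $F\approx G$ if $C^{-1}G\leq F\leq CG$, for functions or measures. Unless stated otherwise, $c,C>0$ depend only on $d,\alpha,K$. The H\"{o}lder seminorm is $[\,\cdot\,]_\gamma$, and $B(y,r)$ is an open ball. For a measure $\nu$, put $\nu P_{s,t}:=\int\nu(dx)P_{s,t}(x,\cdot)$. When $s<t$ are fixed, $r:=(t-s)^{1/\alpha}$.

We use freely that $q_t(x)\approx q_{t'}(x')$ if $t\approx t'$ and $|x-x'|\leq Ct^{1/\alpha}$. Also $q_t*q_{t'}\approx q_{t+t'}$, because $q_t$ is comparable to the stable density \cite{BG}. Condition \eqref{F} gives
\begin{equation}
\label{swap}
r+|\Phi_{s,t}x-y|\approx r+|x-\Phi_{t,s}y|.
\end{equation}

\section{Proof of Theorem \ref{thm1}}

The implication (iii)$\Rightarrow$(ii) is trivial. We show that (H) implies (iii), and that (ii) implies (i).

\subsection{Sufficiency}
Assume (H) and put $p:=\frac{1+\alpha}{2}$. For a c\`{a}dl\`{a}g path $z$ set
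$$
\|z\|_{s,t}:=\Bigl(\sum_{s<\tau\leq t}|z_\tau-z_{\tau-}|^p\Bigr)^{\frac1p}\quad(\alpha<1),\qquad\|z\|_{s,t}:=\sup_{s\leq\tau\leq t}|z_\tau-z_s|\quad(\alpha=1).
$$

\begin{lemma}
\label{lem1}
Let $\|z\|_{s,t}<\infty$. If $\alpha<1$, assume that the increments of $z$ are the sums of its jumps. If $x_\tau=x_s+\int_s^\tau b(\tau',x_{\tau'})d\tau'+z_\tau-z_s$ on $[s,t]$, then
$$
|x_t-\Phi_{s,t}x_s|\leq C\bigl((t-s)^{\frac1\alpha}+\|z\|_{s,t}\bigr).
$$
\end{lemma}

The lemma is proved in Section \ref{lem_sect}. Let $c_0|z|^{-d-\alpha}$ be the L\'{e}vy density of $Z$. For $\rho>0$ put
$$
n_\rho(z):=c_0(|z|\vee\rho)^{-d-\alpha},\qquad\lambda:=\int n_\rho(z)dz=c_1\rho^{-\alpha}.
$$
Write $Z$ as the sum of a compound Poisson process with L\'{e}vy density $n_\rho$ and an independent symmetric L\'{e}vy process $Z^{(\rho)}$. The jumps of $Z^{(\rho)}$ have size at most $\rho$, and almost every path satisfies the hypotheses of Lemma \ref{lem1}, since $p>\alpha$ when $\alpha<1$. By scaling, $\rho^{-1}\|Z^{(\rho)}\|_{a,a+L\rho^\alpha}$ has the law of $\|Z^{(1)}\|_{0,L}$.

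Fix $s<t$, a point $y_0$, and a bounded Borel function $f\geq0$ vanishing outside $S:=\overline{B(y_0,r)}$. For $s\leq\tau\leq t$ put
$$
u(\tau,x):=P_{\tau,t}f(x),\qquad\delta(\tau,x):=(t-\tau)^{\frac1\alpha}+{\rm dist}(\Phi_{\tau,t}x,S),
$$
and let $I:=\int_s^t\int u(\tau,z)dzd\tau$. For each path of $Z$, the solution map of \eqref{sde} has an inverse with Lipschitz constant at most $e^{\ell(t-s)}$. Therefore $I<\infty$.

Let $Y$ solve \eqref{sde} with $Z^{(\rho)}$ in place of $Z$, starting from $x$ at time $a\in[s,t[$. Let $\sigma\in[a,t]$ be a stopping time of $Z^{(\rho)}$. The strong Markov property, applied at the minimum of $\sigma$ and the first jump time of the compound Poisson part, gives
\begin{equation}
\label{jump}
u(a,x)=\E\bigl[e^{-\lambda(\sigma-a)}u(\sigma,Y_\sigma)\bigr]+\E\int_a^\sigma e^{-\lambda(\tau-a)}\int n_\rho(z-Y_\tau)u(\tau,z)\,dzd\tau.
\end{equation}

\begin{claim}
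\label{cl1}
$u(a,x)\leq C\delta(a,x)^{-d-\alpha}I$ for all $a\in[s,t[$, $x\in\R^d$.
\end{claim}

\begin{proof}
By \eqref{F}, for $a\leq\tau\leq t$ and all $x,z$,
\begin{equation}
\label{dist}
\delta(a,x)\leq C_1\bigl(\delta(\tau,z)+(\tau-a)^{\frac1\alpha}+|z-\Phi_{a,\tau}x|\bigr),\qquad C_1:=2^{\frac1\alpha}+K.
\end{equation}
Choose $L$, and then $J\geq1$, so that
$$
e^{-c_1L}+\PP\bigl(\|Z^{(1)}\|_{0,L}\geq J\bigr)\leq\tfrac12(2C_1)^{-d-\alpha}.
$$
Given $(a,x)$ and $\rho$, let
$$
\sigma:=t\wedge(a+L\rho^\alpha)\wedge\inf\{\tau\geq a:\|Z^{(\rho)}\|_{a,\tau}\geq J\rho\}.
$$
Then
\begin{equation}
\label{small}
\E\bigl[e^{-\lambda(\sigma-a)};\,\sigma<t\bigr]\leq\tfrac12(2C_1)^{-d-\alpha}.
\end{equation}
The jumps of $Z^{(\rho)}$ are at most $\rho$, so $\|Z^{(\rho)}\|_{a,\sigma}\leq4J\rho$. By Lemma \ref{lem1}, there is $N=N(d,\alpha,K)$ such that
\begin{equation}
\label{near}
(\sigma-a)^{\frac1\alpha}+|Y_\sigma-\Phi_{a,\sigma}x|\leq N\rho\quad\text{a.s.}
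\end{equation}

For $R>0$, let $M<\infty$ be the supremum of $u\cdot(\delta\wedge R)^{d+\alpha}$ over $[s,t[\,\times\R^d$. Put $\delta_0:=\delta(a,x)\wedge R$ and take $\rho:=\delta_0/(2C_1N)$. By \eqref{dist} and \eqref{near},
$$
\delta(\sigma,Y_\sigma)\wedge R\geq\delta_0/(2C_1).
$$
On $\{\sigma=t\}$ this means that $Y_t\notin S$, so $u(\sigma,Y_\sigma)=0$. On $\{\sigma<t\}$ it gives $u(\sigma,Y_\sigma)\leq M(2C_1/\delta_0)^{d+\alpha}$. Now \eqref{jump}, \eqref{small} and $n_\rho\leq c_0\rho^{-d-\alpha}$ yield
$$
u(a,x)\delta_0^{d+\alpha}\leq\tfrac12M+CI.
$$
Hence $M\leq2CI$. Let $R\to\infty$.
\end{proof}

\begin{claim}
\label{cl2}
$u(s,x)\geq c\,(r+|\Phi_{s,t}x-y_0|)^{-d-\alpha}I$ for all $x\in\R^d$.
\end{claim}

\begin{proof}
Put $y_\tau:=\Phi_{t,\tau}y_0$. By \eqref{F}, $|z-y_\tau|\leq K(\delta(\tau,z)+2r)$. Thus $\delta(\tau,z)\geq|z-y_\tau|/(2K)$ whenever $|z-y_\tau|>N'r$ and $N'\geq4K$. By Claim \ref{cl1},
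$$
\int_s^t\int_{|z-y_\tau|>N'r}u(\tau,z)dzd\tau\leq C(t-s)(N'r)^{-\alpha}I=C(N')^{-\alpha}I.
$$
Fix $N'$ so that the right-hand side is at most $I/2$.

Apply \eqref{jump} with $a=s$, $\rho=r$ and $\sigma=t$, so that $\lambda(t-s)=c_1$. By Lemma \ref{lem1}, with probability at least $\frac12$ we have $|Y_\tau-\Phi_{s,\tau}x|\leq Cr$ for all $\tau\in[s,t]$. On this event, for $|z-y_\tau|\leq N'r$, condition \eqref{F} gives
$$
|z-Y_\tau|\leq Cr+|y_\tau-\Phi_{s,\tau}x|\leq C(r+|y_0-\Phi_{s,t}x|).
$$
Drop the first term of \eqref{jump}, and restrict the second to this event and these $z$. The claim follows.
\end{proof}

Since $\delta(s,x)\approx r+|\Phi_{s,t}x-y_0|$, the two claims give
$$
P_{s,t}f(x)\approx q_{t-s}(\Phi_{s,t}x-y_0)\,\frac{I}{t-s}.
$$
Integrating in $x$ and using \eqref{swap}, we get $\int f\,dW_{s,t}\approx I/(t-s)$. Therefore
$$
P_{s,t}f(x)\approx\int f(y)q_{t-s}(\Phi_{s,t}x-y)W_{s,t}(dy).
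$$
A partition of $\R^d$ into Borel sets of diameter at most $r$ extends this to all Borel $f\geq0$. This proves (iii).

\subsection{Necessity}
Assume (ii). In this subsection constants depend only on $d,\alpha,H$.

\medskip

\textit{Step 1. Volume and tail bounds.} Since $\Phi_{s,t}$ is onto and $P_{s,t}1=1$,
\begin{equation}
\label{norm}
q_{t-s}*V_{s,t}\approx1\quad\text{on }\R^d.
\end{equation}
Hence $V_{s,t}(B(z,r))\leq Cr^d$. By covering, $V_{s,t}(B(z,\rho))\leq C\rho^d$ for $\rho\geq r$. Summing over dyadic annuli, we obtain
$$
\int_{|y-z|>D}q_{t-s}(z-y)V_{s,t}(dy)\leq C(t-s)D^{-\alpha},\qquad D>0.
$$
Together with \eqref{norm}, this gives $L\geq1$ such that $V_{s,t}(B(z,Lr))\geq cr^d$ for all $z$. By packing,
\begin{equation}
\label{vol}
V_{s,t}(B(z,\rho))\approx\rho^d,\qquad\rho\geq Lr.
\end{equation}
Consequently,
\begin{equation}
\label{tail}
P_{s,t}\bigl(x,\{y:|y-\Phi_{s,t}x|>D\}\bigr)\approx(t-s)D^{-\alpha},\qquad D\geq Lr,
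\end{equation}
and the upper bound holds for all $D>0$.

\medskip

\textit{Step 2. The forward flow.} Fix $s<t$ and put $s_0:=s-(t-s)$. Let $|z-z'|\leq r$, $x:=\Phi_{s,s_0}z$, $x':=\Phi_{s,s_0}z'$. By \eqref{HK}, $P_{s_0,s}(x,\cdot)\approx P_{s_0,s}(x',\cdot)$. By the Chapman-Kolmogorov equation, $P_{s_0,t}(x,\cdot)\approx P_{s_0,t}(x',\cdot)$.

Apply \eqref{tail} to both measures. For $C$ large, $P_{s_0,t}(x,\cdot)$ gives mass at least $\frac23$ to each of the balls $B(\Phi_{s,t}z,Cr)$ and $B(\Phi_{s,t}z',Cr)$. So these balls meet, and $|\Phi_{s,t}z-\Phi_{s,t}z'|\leq2Cr$. Cutting an arbitrary segment into pieces of length at most $r$, we obtain \eqref{F} for $s<t$.

\medskip

\textit{Step 3. The backward flow.} Keep $s_0<s<t$ as above and let $|y-y'|\leq r$. Let $\Gamma$ be the image of the segment $[y,y']$ under $\Phi_{t,s}$, let $Rr$ be its diameter, and put $z_0:=\Phi_{t,s}y$. By the same cutting argument, it suffices to bound $R$. We may assume $R\geq1$.

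Let $E$ be the $Lr$-neighbourhood of $\Gamma$. Since $\Gamma$ is connected, $E$ contains at least $R/(2L)$ disjoint balls of radius $Lr$. So $V_{s_0,s}(E)\geq cRr^d$ by \eqref{vol}. By Step 2 and \eqref{tail}, there is a ball $B=B(y,Cr)$ with $P_{s,t}(\cdot,B)\geq\frac12$ on $E$. For arbitrary $z\in\R^d$ and $x:=\Phi_{s,s_0}z$, \eqref{HK} now gives
$$
\frac{cRr^{d+\alpha}}{(Rr+|z-z_0|)^{d+\alpha}}\leq\frac12P_{s_0,s}(x,E)\leq P_{s_0,t}(x,B)\leq\frac{Cr^{d+\alpha}}{(r+|\Phi_{s,t}z-y|)^{d+\alpha}}.
$$
That is,
\begin{equation}
\label{contr}
|\Phi_{s,t}z-y|\leq\varepsilon\,(Rr+|z-z_0|)\quad\text{for all }z,\qquad\varepsilon:=CR^{-\frac1{d+\alpha}}.
\end{equation}

If $R$ were large, this contraction would make the tails of the kernel too light. To see this, let $N\geq1$, $s_1:=s-N(t-s)$, and start $X$ from $\Phi_{s,s_1}z_0$ at time $s_1$. Take $D\geq4\varepsilon Rr\vee L(t-s_1)^{1/\alpha}$. By \eqref{contr}, the event $|X_t-y|>D$ implies
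$$
|X_s-z_0|>\frac{D}{4\varepsilon}\qquad\text{or}\qquad|X_t-\Phi_{s,t}X_s|>\frac D2.
$$
Use the lower bound in \eqref{tail} on $[s_1,t]$, and the upper bound on $[s_1,s]$ and on $[s,t]$. After division by $(t-s)D^{-\alpha}$ we get
$$
c(N+1)\leq C(N\varepsilon^\alpha+1).
$$
Letting $N\to\infty$ gives $\varepsilon^\alpha\geq c/C$, so $R$ is bounded. This proves (i). \hfill\qed

\section{Proof of Lemma \ref{lem1}}
\label{lem_sect}

If $\alpha=1$, then $|x_t-\Phi_{s,t}x_s|\leq K(t-s)+|z_t-z_s|$. So let $\alpha<p<1$. The scaling $(t,x)\mapsto(\rho^\alpha t,\rho x)$ preserves \eqref{F} and regularity, so we may assume $t-s=1$. Write $\Delta_\tau:=|z_\tau-z_{\tau-}|$. For $s\leq a<a'\leq t$ put
$$
\omega(a,a'):=(a'-a)+\sum_{a<\tau<a'}\Delta_\tau^p,\qquad D(a,a'):=|x_{a'-}-\Phi_{a,a'}x_a|.
$$
By Gronwall's inequality and $p<1$,
$$
D(a,a')\leq e^\ell\sum_{a<\tau<a'}\Delta_\tau\leq e^\ell\omega(a,a')^{\frac1p}.
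$$
Thus $M:=\sup_{a<a'}D(a,a')\omega(a,a')^{-1/p}$ is finite. We bound it independently of $\ell$.

Fix $a<a'$ and an integer $m\geq2$, and write $\omega:=\omega(a,a')$. The function
$$
F(\tau):=(\tau-a)+\sum_{a<\tau'\leq\tau}\Delta_{\tau'}^p
$$
is increasing and right-continuous on $[a,a'[$, with $F(a'-)=\omega$. For $0\leq i\leq m$, take the first $\tau\in[a,a'[$ with $F(\tau)\geq i\omega/m$, or $a'$ if there is none. Discarding repetitions, we get points $a=a_0<\dots<a_n=a'$ with
$$
n\leq m,\qquad\omega(a_{i-1},a_i)=F(a_i-)-F(a_{i-1})\leq\omega/m.
$$

Put $\xi_i:=x_{a_i}$ for $i<n$, and $\xi_n:=x_{a'-}$. Then
$$
x_{a'-}-\Phi_{a,a'}x_a=\sum_{i=1}^n\bigl(\Phi_{a_i,a'}\xi_i-\Phi_{a_i,a'}\Phi_{a_{i-1},a_i}\xi_{i-1}\bigr).
$$
Each jump inside $]a,a'[$ is at most $\omega^{1/p}$, so
$$
|\xi_i-\Phi_{a_{i-1},a_i}\xi_{i-1}|\leq M(\omega/m)^{\frac1p}+\omega^{\frac1p}.
$$
Also $(a'-a)^{1/\alpha}\leq(a'-a)^{1/p}\leq\omega^{1/p}$, because $a'-a\leq1$ and $\alpha<p$. Applying \eqref{F} once to each term of the sum, and taking the supremum over $a<a'$, we arrive at
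$$
M\leq Km^{1-\frac1p}M+2Km.
$$
Since $p<1$, we can choose $m=m(\alpha,K)$ with $Km^{1-1/p}\leq\frac12$. Then $M\leq4Km$, and
$$
|x_t-\Phi_{s,t}x_s|\leq M\omega(s,t)^{\frac1p}+\Delta_t\leq C(1+\|z\|_{s,t}).
$$
This proves the lemma. \hfill\qed

\section{Proofs of Corollary \ref{cor} and Proposition \ref{prop}}

Under (H), the bounds \eqref{norm}--\eqref{tail} hold with $V=W$. We first record two more properties of the weight.

\begin{lemma}
\label{lem2}
Assume {\rm(H)}. Then
\begin{align}
W_{s,t}&\approx W_{s',t}&&\text{if }\tfrac12\leq\tfrac{t-s'}{t-s}\leq2,\label{W1}\\
W_{s,t}(B(y,\rho))&\approx\rho^d&&\text{if }\rho\geq r/2.\label{W2}
\end{align}
\end{lemma}

\begin{proof}
By symmetry let $s<s'$, so that $s'-s\leq t-s'$. By \eqref{HK}, $W_{s,t}=W_{s,s'}P_{s',t}\approx hW_{s',t}$, where
$$
h(y)=\int q_{t-s'}(\Phi_{s',t}z-y)W_{s,s'}(dz)\approx(q_{t-s'}*W_{s,s'})(\Phi_{t,s'}y)
$$
by \eqref{swap}. Since $q_{t-s'}\approx q_{t-s'}*q_{s'-s}$, \eqref{norm} gives $h\approx1$. This is \eqref{W1}. Applying it a bounded number of times, we replace $s$ by the time $s'$ with $(t-s')^{1/\alpha}=r/(2L)$. Then \eqref{W2} follows from \eqref{vol}.
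\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The Harnack inequality follows from \eqref{HK} and \eqref{W1}, since $|\Phi_{s,t}x-\Phi_{s',t}x'|\leq Cr$ by \eqref{F}.

For \eqref{holder}, let $|f|\leq1$ and $g(s,\rho):=\sup_{|x-x'|\leq\rho}|u(s,x)-u(s,x')|\leq2$. Suppose that $s':=s+\rho^\alpha<t$ and $|x-x'|\leq\rho$. By \eqref{F} and \eqref{HK}, the measures $P_{s,s'}(x,\cdot)$ and $P_{s,s'}(x',\cdot)$ are comparable. So they have a coupling $(Y,Y')$ with $\PP(Y=Y')\geq c_2$, for some $c_2=c_2(d,\alpha,K)\in\,]0,1[$. By \eqref{F} and \eqref{tail}, $\PP(|Y-Y'|>D\rho)\leq CD^{-\alpha}$ for $D\geq1$. Hence, for small $\theta>0$,
$$
\E\bigl[(1\vee\rho^{-1}|Y-Y'|)^\theta;\,Y\neq Y'\bigr]\leq1-c_2+\frac{C\theta}{\alpha-\theta}\leq1-\frac{c_2}2.
$$
Choose $\eta\in\,]0,1[$ with $(1-\eta)^{-\theta/\alpha}(1-\frac{c_2}2)\leq1-\frac{c_2}4$. For $T,\varepsilon>0$, let $M<\infty$ be the supremum of $g(s,\rho)(t-s)^{\theta/\alpha}\rho^{-\theta}$ over $t-T\leq s<t$, $\rho\geq\varepsilon$.

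If $\rho^\alpha>\eta(t-s)$, this quantity is at most $2\eta^{-\theta/\alpha}$. Otherwise it is at most $(1-\frac{c_2}4)M$, because
$$
|u(s,x)-u(s,x')|\leq\E\bigl[g(s',\rho\vee|Y-Y'|);\,Y\neq Y'\bigr].
$$
So $M\leq2\eta^{-\theta/\alpha}$ for all $T$ and $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
The growth condition on $b_n$ and \eqref{tail} imply two facts, uniformly in $n$ and locally uniformly in $(s,t,x)$. The measures $P^n_{s,t}(x,\cdot)$ are tight, and they concentrate at $x$ as $t-s\to0$.

Let $f\in C_c^\infty$. The functions $P^n_{s,t}f(x)$ are locally equicontinuous on $\{s<t\}\times\R^d$. In $x$ this is \eqref{holder}. In $s$ and $t$ it follows from \eqref{holder}, the two facts above, and the identities
$$
P^n_{s,t}f=P^n_{s,s'}(P^n_{s',t}f),\qquad P^n_{s,t'}f-P^n_{s,t}f=P^n_{s,t}(P^n_{t,t'}f-f).
$$
The Arzel\`{a}-Ascoli theorem, a diagonal argument and tightness give a subsequence that converges as stated. The limits are Markov kernels and inherit the Chapman-Kolmogorov equation. They also inherit \eqref{holder}, first for $f\in C_b$ and then, as an estimate in total variation, for Borel $f$.

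Fix $s<t$ and $f\in C_c$. By Gronwall's inequality, $(1+|x|)/(1+|\Phi^n_{s,t}x|)$ is bounded uniformly in $n$ and $x$. So \eqref{HK} and \eqref{W2} give
\begin{equation}
\label{decay}
\sup_n|P^n_{s,t}f(x)|=O\bigl((1+|x|)^{-d-\alpha}\bigr).
\end{equation}
By dominated convergence, $W^n_{s,t}\to W_{s,t}$ vaguely. Hence \eqref{HK} passes to the limit. So do \eqref{W1} and, for $\rho\geq r$, \eqref{W2}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Here constants depend only on $d,\alpha,A$. For $\alpha<1$, any limit point of $\Phi^n_{s,t}x$ is the endpoint of an integral curve of $b$ through $(s,x)$. Two such endpoints differ by at most $(\alpha A(t-s))^{1/\alpha}$. For $\alpha=1$ we have $|\Phi^n_{s,t}x-x|\leq A(t-s)$. Thus the first assertion follows from Proposition \ref{prop}.

\begin{lemma}
\label{lem3}
Let $P_{s,t}$ be a heat kernel of a critical drift.

{\rm(a)} If $\mu=\nu P_{s,t}$ is a Radon measure, where $\nu$ is any Borel measure, then
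\begin{equation}
\label{M}
\mu(dy)\approx r^{-d}\mu(B(y,r))W_{s,t}(dy),\qquad(q_{t-s}*\mu)(y)\approx r^{-d}\mu(B(y,r)).
\end{equation}

{\rm(b)} There is $\beta=\beta(d,\alpha,A)\in[0,\alpha[$ such that every $W_{s,t}$ satisfies the inequality in \eqref{G} for all $0<\rho\leq R<\infty$.
\end{lemma}

\begin{proof}
(a) By \eqref{HK} and \eqref{W2}, both $r^{-d}P_{s,t}(x,B(y,r))$ and $(q_{t-s}*P_{s,t}(x,\cdot))(y)$ are comparable to $q_{t-s}(\Phi_{s,t}x-y)$. This proves \eqref{M} for $\nu=\delta_x$. Integrate in $x$ against $\nu$.

(b) Let $\mu=W_{s,t}$. For all $\rho>0$,
\begin{equation}
\label{T}
(q_{\rho^\alpha}*\mu)(y)\leq C\rho^{-d}\mu(B(y,\rho)).
\end{equation}
For $\rho\geq r$ this follows from \eqref{W2}. For $\rho<r$ it follows from (a), since $\mu=W_{s,t-\rho^\alpha}P_{t-\rho^\alpha,t}$. Put
$$
a_k:=2^{-k(d+\alpha)}\mu(B(y,2^k)),\qquad S_k:=\sum_{j\geq k}a_j,\qquad k\in\mathbb Z.
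$$
For $\rho=2^k$, the left-hand side of \eqref{T} is comparable to $\rho^\alpha S_k$. So $S_k\leq Ca_k$, and hence $S_{k+1}\leq(1-C^{-1})S_k$. It follows that $a_j\leq C(1-C^{-1})^{j-k}a_k$ for $j\geq k$, which proves (b).
\end{proof}

Now let $b=b(x)$. Put $W_t:=W_{0,t}$ and $B_R:=B(0,R)$. Then $W_sP_t=W_{s+t}$. Since $W_t=W_{-t,0}$, \eqref{W1} says that $W_t\approx W_{t'}$ if $\frac12\leq t'/t\leq2$.

\medskip

\textit{Step 1. Existence.} By \eqref{W2} and Lemma \ref{lem3}(b), $W_s(B_1)\geq cs^{-\beta/\alpha}$ for $s\geq1$. Since $\beta<\alpha$,
$$
m_T:=\int_0^TW_s(B_1)ds\to\infty\quad\text{as }T\to\infty.
$$
The measures $\mu_T:=m_T^{-1}\int_0^TW_sds$ satisfy $\mu_T(B_1)=1$ and $\mu_T(B_R)\leq CR^{d+\beta}$ for $R\geq1$. Let $\mu\neq0$ be a vague limit point as $T\to\infty$.

For $T\leq s\leq2T$ we have $W_s\leq CT^{-1}m_T\mu_T$. Hence, for $f\in C_c$ and $T\geq t$,
$$
\Bigl|\int(P_tf-f)\,d\mu_T\Bigr|\leq\frac{Ct}{T}\int|f|\,d\mu_T+\frac1{m_T}\int_0^t\int|f|\,dW_s\,ds,
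$$
which tends to $0$. The function $P_tf$ is continuous and obeys \eqref{decay}. As $\beta<\alpha$, we can pass to the limit and obtain $\mu P_t=\mu$.

\medskip

\textit{Step 2. The bound \eqref{inv}.} Let $\mu$ be any non-zero invariant Radon measure and $r=t^{1/\alpha}$. By the second relation in \eqref{M}, $\mu$ charges every ball. By the first,
\begin{equation}
\label{Wmu}
W_t(dy)\approx\frac{r^d}{\mu(B(y,r))}\,\mu(dy).
\end{equation}
Insert this in \eqref{HK}.

\medskip

\textit{Step 3. Uniqueness.} The second relation in \eqref{M} also gives $\mu(B(y,r))\approx\mu(B_r)$ for $y\in B_r$. So by \eqref{Wmu}, for $r\geq1$,
$$
\mu/\mu(B_1)\approx W_t/W_t(B_1)\quad\text{on }B_r,
$$
with constants independent of $r$. Thus any two non-zero invariant Radon measures $\mu,\mu'$ are comparable on $\R^d$. Let $\kappa$ be the largest number with $\mu-\kappa\mu'\geq0$. The measure $\mu-\kappa\mu'$ is invariant. If it were non-zero, it would dominate a positive multiple of $\mu'$, contrary to the choice of $\kappa$. \hfill\qed

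\section{Proof of Theorem \ref{thm3}}

In this section constants may depend on $\mu$. If (i) holds, then $\mu\approx W_{0,1}$ by Theorem \ref{thm2}, and (ii) follows from \eqref{W2} and Lemma \ref{lem3}(b).

Assume (ii), with $\beta\geq0$ without loss of generality. We have $\mu(B(y,R))\approx R^d$ for $R\geq1$, so \eqref{G} extends to all $0<\rho\leq R$. Summation over dyadic annuli then gives \eqref{T} for all $\rho>0$. We construct a positive solution of the forward equation that starts from a function comparable to $1$ and ends at $\mu$.

\medskip

\textit{Step 1. A kernel.} For $0<\varepsilon\leq1$, define $k$ by its Fourier transform
$$
\hat k(\xi):=e^{\varepsilon|\xi|^\alpha-|\xi|^2/2}.
$$
Write $k=G+\varepsilon E$, where $G$ is the standard Gaussian density. Uniformly in $\varepsilon$,
\begin{equation}
\label{E}
|\nabla^jE(x)|\leq C_j(1+|x|)^{-d-\alpha},\qquad j\geq0.
\end{equation}
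Indeed, $|\nabla^i\hat E(\xi)|\leq C_i|\xi|^{\alpha-i}e^{-|\xi|^2/4}$ for all $i\geq0$. After integration by parts, the Littlewood-Paley piece with $|\xi|\approx2^m$ contributes at most
$$
C_j2^{m(d+\alpha)}e^{-c4^m}(1+2^m|x|)^{-d-2}
$$
to $|\nabla^jE(x)|$. Summation over $m\in\mathbb Z$ gives \eqref{E}.

Put $k_\rho:=\rho^{-d}k(\cdot/\rho)$, define $G_\rho$ and $E_\rho$ likewise, and let $m_\rho(x):=\rho^{-d}\mu(B(x,\rho))$. Clearly $G_\rho*\mu\geq cm_\rho$. By \eqref{E} and \eqref{T}, $|E_\rho*\mu|\leq Cm_\rho$. These constants do not depend on $\varepsilon$ or $\rho$. So we can fix $\varepsilon$ small enough that, for all $\rho>0$,
\begin{equation}
\label{psi}
k_\rho*\mu\approx m_\rho,\qquad|\nabla^j(k_\rho*\mu)|\leq C_j\rho^{-j}m_\rho.
\end{equation}

\textit{Step 2. The drift.} For $0\leq t<1$, define $\rho(t)$ by $\varepsilon\rho(t)^\alpha=1-t$, and put
$$
\psi(t,\cdot):=k_{\rho(t)}*\mu,\qquad D(t):=-\rho(t)\dot\rho(t)=\frac{\rho(t)^{2-\alpha}}{\alpha\varepsilon},\qquad b:=D\,\nabla\log\psi.
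$$
Set $b:=0$ for $t\notin[0,1[$. By \eqref{psi}, $|\nabla^jb(t,\cdot)|\leq C_j\rho(t)^{1-\alpha-j}$. Thus $b$ is bounded, and
$$
|b(t,x)-b(t,x')|\leq C\min\bigl(\rho(t)^{1-\alpha},\,\rho(t)^{-\alpha}|x-x'|\bigr)\leq C|x-x'|^{1-\alpha}.
$$
So $b$ is critical. It is also smooth with bounded derivatives on $[0,t]\times\R^d$ for every $t<1$. Therefore \eqref{sde} has a pathwise unique solution, and the solutions for the mollified drifts converge to it. Its transition probabilities are thus the only heat kernel of $b$.

\medskip

\textit{Step 3. The kernel at time $1$.} The Fourier transform of $k_{\rho(t)}$ is $e^{(1-t)|\xi|^\alpha-\rho(t)^2|\xi|^2/2}$. Differentiating in $t$, we find
$$
\partial_t\psi+(-\Delta)^{\frac\alpha2}\psi=-D\Delta\psi=-{\rm div\,}(b\psi).
$$
This is the forward equation of \eqref{sde}. On $[0,t]\times\R^d$, $t<1$, both $\psi$ and $b$ are smooth with bounded derivatives. So $s\mapsto\int\psi(s,x)P_{s,t}f(x)dx$ is constant for $f\in C_c^\infty$, that is,
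$$
\psi(t,y)dy=\int\psi(0,x)P_{0,t}(x,dy)\,dx.
$$
Since $\rho(0)\geq1$, \eqref{psi} gives $\psi(0,\cdot)\approx1$. Hence $W_{0,t}(dy)\approx\psi(t,y)dy$. By Theorem \ref{thm2} and the boundedness of $b$,
$$
P_{0,t}(x,dy)\approx(1+|x-y|)^{-d-\alpha}\psi(t,y)dy,\qquad\tfrac12\leq t<1,
$$
uniformly in $t$ and $x$.

Let $t\uparrow1$. Then $X_t\to X_1$ a.s. Also $\psi(t,y)dy\to\mu$ vaguely, by $\int k=1$, \eqref{E} and dominated convergence. Therefore
$$
P_{0,1}(x,dy)\approx(1+|x-y|)^{-d-\alpha}\mu(dy),
$$
which completes the proof. \hfill\qed

\end{document}
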